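\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}

\title{Cardinal thresholds for strongly normal sequences}
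\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B26; Secondary 03E17, 03E35}

\begin{document}

\begin{abstract}
K\k{a}kol showed that for $|\Gamma|\ge\cc$ the dual of $\ell_1(\Gamma)$ contains a normalized uniformly weakly null sequence with no strongly normal subsequence. We prove that such a sequence exists if and only if $|\Gamma|\ge\nonM$. The same cardinal is the exact threshold for extracting strongly normal block sequences from arbitrary normal sequences. Hence every infinite-dimensional Banach space of density less than $\nonM$ has an infinite-dimensional separable quotient. The threshold $\theta$ for subsequences of arbitrary normal sequences satisfies $\theta\le\min\{\dd,\nonM\}$, but it is not determined by Cicho\'n's diagram: there are two models with the same diagram and $\bb=\aleph_1<\cc$, one with $\theta=\aleph_1$ and one with $\theta=\cc$. Thus neither of the two statements proposed in K\k{a}kol's problems is a theorem of ZFC.
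\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real or complex Banach space. A sequence $(y_n)$ of unit vectors in $E^*$ is \emph{normal} if it is weak$^*$-null. It is \emph{strongly normal} if the subspace $\{x\in E:\sum_n|y_n(x)|<\infty\}$ is dense. Strongly normal sequences are normal. If $E$ is infinite-dimensional, then $E^*$ contains a normal sequence \cite{Josefson,Nissenzweig}. \'Sliwa \cite[Theorem~3]{Sliwa12} proved that $E^*$ contains a strongly normal sequence if and only if $E$ has an infinite-dimensional separable quotient. He asked whether every normal sequence has a strongly normal subsequence.

We use the standard cardinal characteristics \cite{Blass}: the bounding number $\bb$, the dominating number $\dd$, the least size $\nonM$ of a nonmeagre set of reals, and the covering numbers $\covM$ and $\covN$ for category and measure. Recall that $\max\{\bb,\covN\}\le\nonM\le\cc$ and $\bb\le\dd\le\cc$. Each of these inequalities is consistently strict.

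\subsection*{Previous results}
K\k{a}kol \cite{Kakol} answered \'Sliwa's question negatively, with a weakly null sequence in $\ell_1(\Gamma)^*$ for $|\Gamma|\ge\cc$. He defined $\theta$ as the least $\kappa$ such that some normal sequence in $\ell_1(\kappa)^*$ has no strongly normal subsequence. Together with a classical selection argument, his example gives
\[
 \bb\le\theta\le\cc .
\]
He asked whether $\bb=\aleph_1$ implies $\theta=\aleph_1$, and whether $\theta$ must equal $\bb$ \cite[Problems~3.3 and~3.4]{Kakol}.

\'Sliwa \cite{Sliwa26} subsequently gave weakly null examples in $\ell_1(\cc)^*$ that have no strongly normal block sequence. The cardinal bounds used there are again $\bb$ and $\cc$. That paper also credits a negative answer to its companion preprint arXiv:2610.12787, which I know only through that account.

Saxon and S\'anchez Ruiz \cite{SSR} proved that infinite-dimensional Banach spaces of density less than $\bb$ have infinite-dimensional separable quotients. The preprint \cite{OpenAI}, on the independence of the separable quotient problem, contains in its Section~3 a random selection from Euclidean subspaces of the dual. It is stated for a real-valued measurable continuum, but the argument works for any density less than $\covN$.

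\subsection*{New results}
Call $(y_n)\subset E^*$ \emph{uniformly weakly null} if for every $\varepsilon>0$
\[
 \sup_{\|x\|\le1}\bigl|\{n:|y_n(x)|>\varepsilon\}\bigr|<\infty .
\]
By Goldstine's theorem such a sequence is weakly null. K\k{a}kol's sequence is uniformly weakly null, since it is the image of the $\ell_2$ basis under a bounded operator. A \emph{block sequence} of $(y_n)$ is a sequence of finite linear combinations of the $y_n$ over successive intervals of indices. Our first theorem strengthens K\k{a}kol's conclusion and finds the optimal cardinal for it.

\begin{maintheorem}\label{A}
\leavevmode
\begin{enumerate}
\item If $|\Gamma|\ge\nonM$, then $\ell_1(\Gamma)^*$ contains a normalized uniformly weakly null sequence whose closed linear span contains no strongly normal sequence.
\item Let $\dens E<\nonM$. Then every normalized uniformly weakly null sequence in $E^*$ has a strongly normal subsequence, and every normal sequence in $E^*$ has a strongly normal block sequence.
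\end{enumerate}
\end{maintheorem}

With the Josefson--Nissenzweig theorem and \'Sliwa's characterization, part (2) improves both of the bounds $\bb$ and $\covN$ for separable quotients.

\begin{corollary}
Every infinite-dimensional Banach space of density less than $\nonM$ has an infinite-dimensional separable quotient.
\end{corollary}

For subsequences of arbitrary normal sequences there is a second obstruction.

\begin{maintheorem}\label{B}
$\theta\le\min\{\dd,\nonM\}$.
\end{maintheorem}

Thus $\theta=\aleph_1$ in both the Cohen and the random model, however large $\cc$ is. Nevertheless, ZFC does not prove $\theta=\bb$, even when $\bb=\aleph_1$.

\begin{maintheorem}\label{C}
Assume GCH and let $\lambda\ge\aleph_2$ be regular. There are two ccc forcing extensions, both satisfying
\[
 \bb=\aleph_1,\qquad \covN=\covM=\cc=\lambda,
\]
such that $\theta=\aleph_1$ in the first and $\theta=\lambda$ in the second.
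\end{maintheorem}

This answers both of K\k{a}kol's questions negatively. The displayed equalities fix all ten entries of Cicho\'n's diagram, so no formula in those entries and $\cc$ computes $\theta$ in ZFC.

Finally, let $\theta_w$ be defined as $\theta$ is, but using only weakly null sequences.

\begin{maintheorem}\label{D}
$\max\{\theta,\covN\}\le\theta_w\le\nonM$. If $\dd<\nonM$, then $\theta<\theta_w=\nonM$.
\end{maintheorem}

So it is consistent that \'Sliwa's question has a negative answer on $\ell_1(\omega_1)$ although there is no weakly null counterexample on that space. We do not decide whether $\theta_w=\nonM$ holds in ZFC.

\section{Preliminaries}

We write $\omega=\{0,1,\dots\}$ and $H_m=\sum_{j=1}^m1/j$. Intervals of indices are intervals of integers, and ``almost all'' means all but finitely many. We identify $\mathcal P(\omega)$ with the Cantor space. For a sequence $y=(y_n)$ in $E^*$ and an infinite $B\subseteq\omega$, put
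\[
 D_B(y)=\Bigl\{x\in E:\sum_{n\in B}|y_n(x)|<\infty\Bigr\}.
\]
This is a linear subspace, so it is dense as soon as it contains a dense subset of the unit ball. It is unchanged by a norm-summable perturbation of $y$.

If $\dens E\le\kappa$, there is a surjection $q:\ell_1(\kappa)\to E$ whose adjoint is an isometric embedding. Since $q$ is continuous and open, $D_B(q^*y)=q^{-1}D_B(y)$ is dense exactly when $D_B(y)$ is. All the counterexamples considered here therefore pass from $E$ to $\ell_1(\kappa)$. In particular, $\theta$ and $\theta_w$ are the least densities of counterexamples among all Banach spaces.

Bartoszy\'nski's theorem \cite{Bart} (see also \cite[Section~5]{Blass}) says that $\nonM$ is the least size of a family in $\omega^\omega$ such that every $g\in\omega^\omega$ agrees infinitely often with some member of the family. We need a standard consequence.

\begin{lemma}\label{slalom}
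Let $h\in\omega^\omega$. Let $\mathcal S$ be a family of fewer than $\nonM$ sequences $S=(S(k))_k$ with $S(k)\subseteq\omega$ and $|S(k)|\le h(k)$. There is $g\in\omega^\omega$ such that, for each $S\in\mathcal S$, we have $g(k)\notin S(k)$ for almost all $k$.
\end{lemma}

\begin{proof}
Partition $\omega$ into sets $J_k$ of size $h(k)+1$, and fix bijections $\pi_k:\omega\to\omega^{J_k}$. For each $S$ choose $\varphi_S\in\omega^\omega$ which, for every $k$ and every $n\in S(k)$, agrees with $\pi_k(n)$ at some point of $J_k$. Take $\psi$ eventually different from every $\varphi_S$, and put $g(k)=\pi_k^{-1}(\psi|_{J_k})$.
\end{proof}

\section{The threshold $\nonM$}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
We use K\k{a}kol's harmonic weights on a smaller index set. Let $\A\subseteq\mathcal P(\omega)$ be a nonmeagre family of size $\nonM$ containing all finite sets. It suffices to treat $E=\ell_1(\A)$. For $A\subseteq\omega$ put
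\[
 y_n(A)=\begin{cases}1/|A\cap[0,n]|,&n\in A,\\0,&n\notin A.\end{cases}
\]
These are continuous functions on $\mathcal P(\omega)$, and their restrictions to $\A$ are unit vectors of $E^*=\ell_\infty(\A)$. We have $\|(y_n(x))_n\|_2\le(\pi/\sqrt6)\|x\|$ for the unit vectors $x=e_A$, and hence for all $x\in E$. Thus $(y_n)$ is uniformly weakly null.

For $z\in E^*$ write $z[n]=z(e_{\{n\}})$ and $|z|_\infty=\sup_n|z[n]|\le\|z\|$. If $z=\sum a_ny_n$ is a finite sum, then $z[n]=a_n$.

Suppose that $(z_k)$ is strongly normal and lies in the closed span of $(y_n)$. For fixed $N$, the vectors $\sum_{n<N}z_k[n]y_n$ tend to zero in norm, and
\[
 z_k-\sum_{n<N}z_k[n]y_n\in\overline{\spn}\{y_n:n\ge N\}.
\]
After passing to a subsequence and making a summable perturbation, we may therefore assume that $(z_k)$ is a block sequence.

We claim that there is a normal block sequence $(u_m)$ with $|u_m|_\infty\to0$. Choose $n_k$ with $|z_k[n_k]|=|z_k|_\infty$, and pass to a subsequence on which $z_k[n_k]$ converges to some $c$. If $c=0$, we are done. Otherwise we may assume $\operatorname{Re}(z_k[n_k]/c)\ge1/2$ for all $k$. Take successive intervals $J_m$ with $|J_m|=m\ge1$, and put $v_m=\sum_{k\in J_m}z_k$. Then $|v_m|_\infty\le1$, while evaluation at the finite set $\{n_k:k\in J_m\}$ gives $\|v_m\|\ge|c|H_m/2$. So $u_m=v_m/\|v_m\|$ satisfies $|u_m|_\infty\to0$. Moreover,
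\[
 \sum_m|u_m(x)|\le\frac2{|c|}\sum_k|z_k(x)|\qquad(x\in E).
\]
Hence $(u_m)$ is strongly normal, which proves the claim.

For each $l$, the set
\[
 G_l=\{A\subseteq\omega:|u_m(A)|>1/2\text{ for some }m\ge l\}
\]
is open. To see that it is dense, fix $N$ and $s\subseteq[0,N)$. Choose $m\ge l$ such that $u_m\in\spn\{y_n:n\ge N\}$ and $|u_m|_\infty H_N<1/4$. Choose $F\in\A$ with $|u_m(F)|>3/4$, and put $A=s\cup(F\setminus[0,N))$. There are $d,d'\in[0,N]$ such that the $j$th element of $F\setminus[0,N)$ has position $j+d$ in $F$ and position $j+d'$ in $A$. Consequently
\[
 |u_m(A)-u_m(F)|\le|u_m|_\infty\sum_{j\ge1}\Bigl|\frac1{j+d}-\frac1{j+d'}\Bigr|
 \le|u_m|_\infty H_N<\frac14 .
\]
Thus $A\in G_l$ and $A\cap[0,N)=s$.

Since $\A$ is nonmeagre, there is $A\in\A\cap\bigcap_lG_l$. Then $u_m(e_A)\not\to0$, contrary to the normality of $(u_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
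Fix a dense subset $D$ of the unit ball of $E$ with $|D|<\nonM$.

Let $(y_n)$ be normalized and uniformly weakly null. Apply Lemma~\ref{slalom} to the sequences
\[
 S_x(k)=[0,k]\cup\{n:|y_n(x)|>2^{-k}\}\qquad(x\in D).
\]
The resulting $g$ has infinite range $B$. For $x\in D$ we have $|y_{g(k)}(x)|\le2^{-k}$ for almost all $k$. Hence $D\subseteq D_B(y)$.

Now let $(y_n)$ be any normal sequence. If $\dens E<\bb$, it has a strongly normal subsequence by the classical argument \cite[Proposition~3.1]{Kakol}. So we may assume $\bb<\nonM$. Fix an unbounded family $\mathcal U\subseteq\omega^\omega$ of strictly increasing functions with $|\mathcal U|=\bb$.

As in \cite{OpenAI}, we select vectors from Euclidean subspaces. The space $\spn\{y_n:n\ge N\}$ is infinite-dimensional for every $N$. By Dvoretzky's theorem \cite{Dvoretzky}, applied to its underlying real space, it contains unit vectors $u_{N,0},\dots,u_{N,N}$ with $\|\sum_ja_ju_{N,j}\|\le2\|a\|_2$ for all real $a_j$. Treating real and imaginary parts separately gives
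\[
 \sum_{j\le N}|u_{N,j}(x)|^2\le8\qquad(x\in D).
\]
For $x\in D$ and $f\in\mathcal U$ put
\[
 S_{x,f}(k)=\{j\le f(k):|u_{f(k),j}(x)|>2^{-k}\}.
\]
These sets have size at most $8\cdot4^k$, a bound independent of $f$. Lemma~\ref{slalom} gives a single $g$ that eventually avoids every $S_{x,f}$. Since $\mathcal U$ is unbounded, there is $f\in\mathcal U$ for which $K=\{k:g(k)\le f(k)\}$ is infinite. For $k\in K$ put $z_k=u_{f(k),g(k)}$. For each $x\in D$ we have $|z_k(x)|\le2^{-k}$ for almost all $k\in K$, so $(z_k)_{k\in K}$ is strongly normal. Since $f(k)\to\infty$, it has a subsequence that is a block sequence of $(y_n)$.
\end{proof}

\section{A counterexample of density $\dd$}

Let $\I$ be the set of strictly increasing $f\in\omega^\omega$ with $f(0)=0$. It is closed in $\omega^\omega$ and homeomorphic to it. Each $f\in\I$ partitions $\omega$ into the intervals $I_i^f=[f(i-1),f(i))$, $i\ge1$. Say that $f$ \emph{fits} an infinite set $B\subseteq\omega$ if, for infinitely many $m\ge1$,
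\begin{equation}\label{fit}
 B\cap I_i^f\ne\varnothing\qquad\text{for all }i\in[2m,4m).
\end{equation}

\begin{proposition}\label{fitprop}
Suppose that $\A\subseteq\I$ is infinite and that every infinite $B\subseteq\omega$ is fitted by a member of $\A$. Then $\theta\le|\A|$.
\end{proposition}

\begin{proof}
Adding countably many functions, assume that $\{f(1):f\in\A\}$ is unbounded. Define $y_n\in\ell_1(\A)^*$ by
\[
 y_n(e_f)=\frac{(-1)^i}{\sqrt i}\qquad(n\in I_i^f).
\]
Then $\|y_n\|=1$ and $y_n(e_f)\to0$ for each $f$, so $(y_n)$ is normal.

Whenever $n_1<n_1'<n_2<n_2'<\dots<n_m<n_m'$, we have the James-type estimate
\begin{equation}\label{james}
 \Bigl\|\sum_{j=1}^m(y_{n_j}-y_{n_j'})\Bigr\|\le2\sum_{i=1}^m\frac1{\sqrt i}\le4\sqrt m .
\end{equation}
Indeed, evaluate at $e_f$. A pair $n_j,n_j'$ lying in a single interval of $f$ contributes zero. Any other pair contributes at most $2/\sqrt i$ in absolute value, where $n_j\in I_i^f$. Distinct pairs of the second kind have distinct values of $i$.

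Let $B$ be infinite and let $f\in\A$ fit $B$. For each $m$ satisfying \eqref{fit}, choose $p_i\in B\cap I_i^f$ for $2m\le i<4m$, and put
\[
 v_m=\frac1{\sqrt m}\sum_{i=2m}^{4m-1}(-1)^iy_{p_i}.
\]
By \eqref{james}, $\|v_m\|\le4$. Also $v_m(e_f)\ge m^{-1/2}\cdot2m\cdot(4m)^{-1/2}=1$. If $x\in D_B(y)$, then $|v_m(x)|\le m^{-1/2}\sum_{n\in B}|y_n(x)|\to0$, and so $\|x-e_f\|\ge1/4$. Thus $D_B(y)$ is not dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{A}(1) gives $\theta\le\nonM$. For each $g$ in a dominating family of size $\dd$, define $f_g\in\I$ by $f_g(i+1)=\max\{f_g(i),g(f_g(i))\}+1$. If $g$ eventually dominates the function $n\mapsto\min(B\setminus[0,n))$, then $B$ meets almost all intervals of $f_g$. Proposition~\ref{fitprop} gives $\theta\le\dd$.
\end{proof}

\section{Selection without domination}

The classical argument below $\bb$ makes a prescribed dense set summable by dominating its rates of convergence. We isolate a combinatorial principle that still yields strongly normal subsequences, and that can hold at $\kappa=\bb$.

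A \emph{compact family} is a nonempty closed subset of $\mathcal P(\omega)$ consisting of finite sets. For finite $s\subseteq\omega$ and arbitrary $B\subseteq\omega$ put
\[
 \osc(s,B)=\bigl|\{\,|B\cap[0,n)|:n\in s\}\bigr|.
\]
If $B=\{b_0<b_1<\cdots\}$, this is the number of the intervals $[0,b_0],(b_0,b_1],(b_1,b_2],\dots$ that meet $s$. For finite $B$ the final unbounded interval is included. In particular, $|s\cap B|\le\osc(s,B)$. For a sequence $S=(S(k))_k$ of finite sets put
\[
 \cost(S,B)=\sum_{k\in\omega}2^{-k}\osc(S(k),B).
\]
For an infinite cardinal $\kappa$, consider the following statement.
\begin{quote}
$\mathsf C_\kappa$: For every sequence $(\F_k)$ of compact families and every $\mathcal S\subseteq\prod_k\F_k$ with $|\mathcal S|\le\kappa$, there is an infinite $B\subseteq\omega$ such that $\cost(S,B)<\infty$ for all $S\in\mathcal S$.
\end{quote}

\begin{lemma}\label{levels}
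If $(y_n)\subset E^*$ is weakly null and $\varepsilon>0$, then the sets $\{n:|y_n(x)|>\varepsilon\}$, $\|x\|\le1$, all belong to one compact family.
\end{lemma}

\begin{proof}
Take the closure of this collection of sets. Suppose that the sets associated with vectors $x_l$ converge to $A$. A weak$^*$ cluster point $x^{**}\in E^{**}$ of $(x_l)$ satisfies $|x^{**}(y_n)|\ge\varepsilon$ for all $n\in A$. Hence $A$ is finite.
\end{proof}

\begin{lemma}\label{variation}
Assume $\mathsf C_\kappa$. Let $(y_n)\subset E^*$ be normalized and weakly Cauchy, and let $D$ be a subset of the unit ball of $E$ with $|D|\le\kappa$. There are $b_0<b_1<\cdots$ such that
\[
 \sum_j|y_{b_j}(x)-y_{b_{j+1}}(x)|<\infty\qquad(x\in D).
\]
\end{lemma}

\begin{proof}
For $\|x\|\le1$ and $k\in\omega$, put $n_0=0$. As long as possible, let $n_{i+1}$ be the least $n>n_i$ with $|y_n(x)-y_{n_i}(x)|>2^{-k}$. Let $S_x(k)$ be the finite set of all the $n_i$.

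Suppose that, for fixed $k$, sets $S_{x_l}(k)$ converge to an infinite set $\{m_0<m_1<\cdots\}$. For each $i$, the points $m_i,m_{i+1}$ are consecutive in $S_{x_l}(k)$ for almost all $l$. A weak$^*$ cluster point $x^{**}$ of $(x_l)$ then satisfies $|x^{**}(y_{m_{i+1}}-y_{m_i})|\ge2^{-k}$ for all $i$. This is impossible for a weakly Cauchy sequence. So the closure of $\{S_x(k):\|x\|\le1\}$ is a compact family.

By $\mathsf C_\kappa$, there is $B=\{b_0<b_1<\cdots\}$ with $\cost(S_x,B)<\infty$ for all $x\in D$. Fix $x\in D$ and put $\eta_j=|y_{b_j}(x)-y_{b_{j+1}}(x)|\le2$. If $S_x(k)$ misses $(b_j,b_{j+1}]$, then $y_{b_j}(x)$ and $y_{b_{j+1}}(x)$ are both within $2^{-k}$ of the same $y_{n_i}(x)$. Hence at most $\osc(S_x(k),B)$ indices $j$ satisfy $\eta_j>2^{1-k}$. Each nonzero $\eta_j$ satisfies $2^{1-k}<\eta_j\le2^{2-k}$ for some $k\ge1$. It follows that $\sum_j\eta_j\le4\cost(S_x,B)$.
\end{proof}

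\begin{proposition}\label{selection}
$\mathsf C_\kappa$ implies $\kappa<\theta$.
\end{proposition}

\begin{proof}
Let $\dens E\le\kappa$, let $D$ be a dense subset of the unit ball with $|D|\le\kappa$, and let $(y_n)\subset E^*$ be normal. By Rosenthal's $\ell_1$ theorem \cite{Rosenthal,Dor}, we may assume that $(y_n)$ is either equivalent to the $\ell_1$ basis or weakly Cauchy.

\smallskip
\emph{Case 1: $(y_n)$ is equivalent to the $\ell_1$ basis.}
The adjoint of the operator $T:E\to c_0$, $Tx=(y_n(x))_n$, is bounded below. So $T$ is onto and open. The preimage of the finitely supported sequences is therefore dense, and $(y_n)$ is strongly normal.

\smallskip
\emph{Case 2: $(y_n)$ is weakly null.}
Put $S_x(k)=\{n:|y_n(x)|>2^{-k}\}$. By Lemma~\ref{levels} and $\mathsf C_\kappa$, there is an infinite $B$ with $\cost(S_x,B)<\infty$ for all $x\in D$. For these $x$,
\[
 \sum_{n\in B}|y_n(x)|\le\sum_{k\ge1}2^{1-k}|S_x(k)\cap B|\le2\cost(S_x,B)<\infty .
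\]

\smallskip
\emph{Case 3: $(y_n)$ is weakly Cauchy but not weakly null.}
Here we perturb the vectors of $D$, using a triangular system of the kind in James's characterization of reflexivity \cite{James}. There is $x^{**}\in E^{**}$ with $x^{**}(y_n)\to1$. Put $C=\|x^{**}\|$, and pass to a subsequence with $\sum_n|x^{**}(y_n)-1|<1/8$.

We choose $n_0=0<n_1<\cdots$ and vectors $v_i\in E$ recursively. Given $n_0,\dots,n_i$, Goldstine's theorem gives $v_i$ with $\|v_i\|\le C$ and $\sum_{l\le i}|y_{n_l}(v_i)-1|<1/8$. Since $(y_n)$ is weak$^*$-null, there is $n_{i+1}>n_i$ with $|y_{n_{i+1}}(v_j)|<2^{-i-4}$ for all $j\le i$. Relabelling $(y_{n_l})$ as $(y_l)$, we obtain
\begin{equation}\label{triangle}
 \sum_{l\le i}|y_l(v_i)-1|+\sum_{l>i}|y_l(v_i)|\le\frac14\qquad(i\in\omega).
\end{equation}

Apply Lemma~\ref{variation} to get $B=\{b_0<b_1<\cdots\}$. For $x\in E$ let $\Delta x$ be the scalar sequence $(y_{b_j}(x)-y_{b_{j+1}}(x))_j$. Thus $\Delta x\in\ell_1$ for $x\in D$. Define $U:\ell_1\to E$ by $Ue_i=v_{b_i}$, so that $\|U\|\le C$. By \eqref{triangle}, $\|\Delta Ue_i-e_i\|_1\le1/2$ for every $i$. Hence $L=\Delta U$ is an invertible operator on $\ell_1$ with $\|L^{-1}\|\le2$.

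Fix $x\in D$. Let $a_N\in\ell_1$ be $\Delta x$ with its first $N$ coordinates replaced by zero, and put $x_N=x-UL^{-1}a_N$. Then $\Delta x_N=\Delta x-a_N$ has finite support. So $(y_{b_j}(x_N))_j$ is eventually constant. As it tends to zero, it is eventually zero, and $x_N\in D_B(y)$. Finally, $\|x-x_N\|\le2C\|a_N\|_1\to0$. The closure of $D_B(y)$ thus contains $D$, and so equals $E$.
\end{proof}

\section{Two models}

We shall force $\mathsf C_\kappa$ while keeping a family of size $\aleph_1$ unbounded. The preservation framework is that of Judah and Shelah \cite{JS}; we prove the case we need.

Define two closed relations $R_0,R_1\subseteq\I\times\omega^\omega$ by
\begin{align*}
 f\,R_0\,g&\iff \forall n\ \ f(n)\le g(n),\\
 f\,R_1\,g&\iff \forall m>g(0)\ \ \exists i\in[2m,4m)\ \ f(i)\le g(f(i-1)).
\end{align*}
Let $R$ be either of them. The set $\{f\in\I:f\,R\,g\}$ grows when $g$ is increased pointwise. It is nowhere dense, since any finite initial segment of an element of $\I$ has a rapidly increasing continuation outside it. Call a sequence $(c_\alpha)_{\alpha<\omega_1}$ in $\I$ \emph{strongly $R$-unbounded} if, for each $g\in\omega^\omega$, only countably many $\alpha$ satisfy $c_\alpha\,R\,g$.

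\begin{lemma}\label{witness}
If there is a strongly $R_0$-unbounded sequence, then $\bb=\aleph_1$. If there is a strongly $R_1$-unbounded sequence, then $\theta=\aleph_1$.
\end{lemma}

\begin{proof}
If $g$ eventually dominates $f$, then $f\,R_0\,(g+N)$ for some $N$. This gives the first assertion.

For the second, let $B$ be infinite. Put $g_N(0)=N$ and $g_N(n)=\min(B\setminus[0,n))$ for $n\ge1$. There is $\alpha$ such that $c_\alpha\,R_1\,g_N$ fails for every $N$. This means that $c_\alpha$ fits $B$. Proposition~\ref{fitprop} gives $\theta\le\aleph_1$, and $\theta\ge\bb\ge\aleph_1$ always holds.
\end{proof}

\begin{lemma}\label{preserve}
Let $R\in\{R_0,R_1\}$. Strong $R$-unboundedness of a given sequence is preserved by random forcing, and at limit stages of finite support iterations of ccc posets.
\end{lemma}

\begin{proof}
Random forcing is ccc, and every function in its extension is bounded pointwise by a ground model function. Monotonicity of $R$ gives the first assertion.

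Let $\delta$ be a limit stage with generic filter $G_\delta$, and suppose that $(c_\alpha)$ is strongly $R$-unbounded in $V[G_\xi]$ for all $\xi<\delta$. If $\delta$ has uncountable cofinality, every real appears at an earlier stage and we are done. Let $\delta$ have countable cofinality. Suppose that $g=\dot g[G_\delta]$ satisfies $c_\alpha\,R\,g$ for uncountably many $\alpha$. Since supports are finite, there is $\xi<\delta$ for which
\[
 Z=\{\alpha:\exists p\in G_\xi\ \ p\Vdash_\delta c_\alpha\,R\,\dot g\}\in V[G_\xi]
\]
is uncountable. In $V[G_\xi]$ choose a countable $Z_0\subseteq Z$ such that $\{c_\alpha:\alpha\in Z_0\}$ is dense in $\{c_\alpha:\alpha\in Z\}$. The statement
\[
 \exists g'\in\omega^\omega\ \ \forall\alpha\in Z_0\ \ c_\alpha\,R\,g'
\]
is $\Sigma^1_1$ in a real of $V[G_\xi]$. It holds in $V[G_\delta]$, and hence in $V[G_\xi]$. Since $R$ is closed, a witness $g'\in V[G_\xi]$ satisfies $c_\alpha\,R\,g'$ for all $\alpha\in Z$. This is a contradiction.
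\end{proof}

Fix a sequence $\vec\F=(\F_k)$ of compact families. The product $X=\prod_k\F_k$ is compact and metrizable. The poset $\mathbb P(\vec\F)$ consists of the pairs $(t,r)$ in which $t\subseteq\omega$ is finite, $r$ is a finite partial function from $X$ to the rationals, and
\[
 \cost(S,t)<r(S)\qquad(S\in\dom r).
\]
Put $(t',r')\le(t,r)$ if $t$ is an initial segment of $t'$, $\dom r\subseteq\dom r'$, and $r'(S)\le r(S)$ for all $S\in\dom r$.

We use three immediate properties of $\osc$.
\begin{enumerate}
\item[(O1)] $\osc(s,B)$ is nondecreasing in $B$. If $s\subseteq[0,N]$, it depends only on $s$ and $B\cap[0,N)$.
\item[(O2)] $\osc(s,t)\le|t|+1$ for finite $t$.
\item[(O3)] If $t\subseteq[0,N)$ and $s\cap[0,N)=s'\cap[0,N)$, then $|\osc(s,t)-\osc(s',t)|\le1$.
\end{enumerate}

\begin{lemma}\label{generic}
$\mathbb P(\vec\F)$ is $\sigma$-centred. It adds an infinite $B\subseteq\omega$ such that $\cost(S,B)<\infty$ for every ground model $S\in X$.
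\end{lemma}

\begin{proof}
Finitely many conditions with the same $t$ have a common extension: take the union of the domains and the least of the assigned values at each point. So the poset is $\sigma$-centred.

Let $B$ be the union of the first coordinates of the conditions in the generic filter. By (O1), (O2) and dominated convergence, $\cost(S,t\cup\{n\})\to\cost(S,t)$ as $n\to\infty$. Thus $(t\cup\{n\},r)$ is a condition extending $(t,r)$ for almost all $n$, and $B$ is infinite. By (O2), any $S\in X$ can be added to the domain of any condition. If $(t,r)$ is in the generic filter and $S\in\dom r$, then every finite initial segment $t'$ of $B$ has $\cost(S,t')<r(S)$. By (O1) and monotone convergence, $\cost(S,B)\le r(S)$.
\end{proof}

The next proof adapts Miller's compactness argument for eventually different forcing \cite{Miller}; compare the Fr\'echet-linked posets of \cite{BCM}. The cost is not continuous on $X$, but (O3) bounds its discontinuity.

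\begin{lemma}\label{nodom}
$\mathbb P(\vec\F)$ preserves strongly $R_0$-unbounded sequences.
\end{lemma}

\begin{proof}
Suppose that this fails for $(c_\alpha)$. Then there are a name $\dot g$ for an element of $\omega^\omega$, an uncountable $Z\subseteq\omega_1$, and conditions $p_\alpha=(t_\alpha,r_\alpha)$ forcing $c_\alpha\,R_0\,\dot g$ for $\alpha\in Z$. Enumerate $\dom r_\alpha$ as $\{S_\alpha^l:l<m_\alpha\}$, and choose $K_\alpha\in\omega$ with
\[
 \cost(S^l_\alpha,t_\alpha)+3\cdot2^{-K_\alpha}\le r_\alpha(S^l_\alpha)\qquad(l<m_\alpha).
\]
Shrinking $Z$ to an uncountable subset, we may assume that the following do not depend on $\alpha$: the set $t=t_\alpha$, the numbers $m=m_\alpha$, $K=K_\alpha$ and $\rho_l=r_\alpha(S^l_\alpha)$, and the finite sets $S^l_\alpha(k)$ for $l<m$ and $k\le K$.

By strong $R_0$-unboundedness, there is $n$ such that $\{c_\alpha(n):\alpha\in Z\}$ is unbounded. Using compactness of $X$, choose $\alpha_i\in Z$ such that $c_{\alpha_i}(n)\to\infty$ and $S^l_{\alpha_i}\to S^l\in X$ for each $l<m$.

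Let $t'$ be any finite set. The numbers $\osc(S^l_{\alpha_i}(k),t')$ and $\osc(S^l(k),t')$ are equal if $k\le K$. For each $k>K$ they differ by at most one for almost all $i$, by (O3). Hence (O2) gives
\begin{equation}\label{limit}
 \limsup_i\bigl|\cost(S^l_{\alpha_i},t')-\cost(S^l,t')\bigr|\le\sum_{k>K}2^{-k}=2^{-K}.
\end{equation}
In particular, $\cost(S^l,t)\le\rho_l-2\cdot2^{-K}$. We therefore get a condition $(t,r)$ by putting
\[
 \dom r=\{S^l:l<m\},\qquad r(S)=\min\{\rho_l-2^{-K}:S^l=S\}.
\]
Choose $(t',r')\le(t,r)$ deciding $\dot g(n)$. Then $\cost(S^l,t')<\rho_l-2^{-K}$ for all $l<m$. By \eqref{limit}, for almost all $i$ we have $\cost(S^l_{\alpha_i},t')<\rho_l$ for all $l<m$. For these $i$, the pair $(t',r_{\alpha_i})$ is a condition extending $p_{\alpha_i}$, and it is compatible with $(t',r')$. So $c_{\alpha_i}(n)$ is at most the value decided for $\dot g(n)$. This contradicts $c_{\alpha_i}(n)\to\infty$.
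\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By CH there is a Luzin set $\{c_\alpha:\alpha<\omega_1\}\subseteq\I$, that is, an uncountable set meeting every meagre set in a countable set. Enumerated without repetitions, it is strongly $R_0$-unbounded and strongly $R_1$-unbounded.

The first model is obtained by a finite support iteration of random forcing of length $\lambda$. The second is obtained by a finite support iteration of length $\lambda$ that alternates random forcing with posets $\mathbb P(\vec\F)$. Each iterand is computed in the current intermediate model. Since $\lambda^{\aleph_0}=\lambda$, the usual bookkeeping ensures that every sequence $\vec\F$ of compact families in the final model is used cofinally often. Here $\vec\F$ is coded by a real, and its terms are compact in each intermediate model that contains it.

Both iterations are ccc and force $\cc=\lambda$. Both add random reals cofinally often, and both add Cohen reals at limit stages of countable cofinality. By regularity of $\lambda$, any set of fewer than $\lambda$ reals is contained in an intermediate model. Hence $\covN=\covM=\lambda$ in both models.

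By Lemmas~\ref{preserve} and~\ref{nodom}, $(c_\alpha)$ remains strongly $R_0$-unbounded in both models, so $\bb=\aleph_1$ in both. In the first model it also remains strongly $R_1$-unbounded, so $\theta=\aleph_1$ by Lemma~\ref{witness}.

In the second model, let $\mathcal S\subseteq\prod_k\F_k$ have size less than $\lambda$. It is contained in an intermediate model over which we force with $\mathbb P(\vec\F)$. By Lemma~\ref{generic}, $\mathsf C_\kappa$ therefore holds for every infinite $\kappa<\lambda$. Proposition~\ref{selection} gives $\theta\ge\lambda$, and $\theta\le\cc=\lambda$.
\end{proof}

\section{Arbitrary weakly null sequences}

Lemma~\ref{slalom} requires a bound on the sizes of the sets to be avoided. The next lemma replaces that bound by compactness, at the price of using bounded functions. We identify a positive integer $N$ with $[0,N)$.

\begin{lemma}\label{tree}
Let $h:\omega\to\omega\setminus\{0\}$, let $\F$ be a compact family, and let $m\in\omega$. There are $m'>m$, a map $\nu:\prod_{m\le i<m'}h(i)\to[m,m')$, and functions $\varphi_s:[m,m')\to\omega$ for $s\in\F$, such that
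\[
 g(i)\ne\varphi_s(i)\text{ for all }i\in[m,m')\quad\Longrightarrow\quad\nu(g)\notin s .
\]
\end{lemma}

\begin{proof}
By compactness, the initial segments of the members of $\F$ form a well-founded tree under end-extension. We prove the assertion for every nonempty well-founded tree $T$ of finite sets in place of $\F$, and for all $m$, by induction on the rank of $T$. If $T=\{\varnothing\}$, take $m'=m+1$ and $\nu\equiv m$. Otherwise, for each $n$ the tree
\[
 T^{(n)}=\{\varnothing\}\cup\{s\setminus\{\min s\}:\varnothing\ne s\in T,\ \min s<n\}
\]
is a finite union of trees of rank smaller than that of $T$. So it too has smaller rank.

Put $m_0=m+1$. Successively for $l<h(m)$, apply the induction hypothesis to $T^{(m_l)}$ and $m_l$. This gives $m_{l+1}$, a map $\nu_l$, and functions $\varphi^l_s$. Put $J_l=[m_l,m_{l+1})$ and $m'=m_{h(m)}$, and define
\[
 \nu(g)=\nu_l(g|_{J_l}),\qquad\text{where }l=g(m).
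\]
For nonempty $s\in T$, set $\varphi_s(m)=l$ if $\min s\in J_l$. On each $J_l$ with $\min s<m_l$, set $\varphi_s=\varphi^l_{s\setminus\{\min s\}}$. Let all unspecified values be zero.

Suppose that $s\ne\varnothing$ and that $g$ differs from $\varphi_s$ everywhere. Let $l=g(m)$. Then $\nu(g)\in J_l$ and $\min s\notin J_l$. If $\min s\ge m_{l+1}$, then $\nu(g)<\min s$. If $\min s<m_l$, the induction hypothesis gives $\nu(g)\notin s\setminus\{\min s\}$. In both cases $\nu(g)\notin s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Clearly $\theta\le\theta_w$, and Theorem~\ref{A}(1) gives $\theta_w\le\nonM$. For an infinite cardinal $\kappa$, consider the statement
\begin{quote}
$(*)$ There is $h:\omega\to\omega\setminus\{0\}$ such that, for any family of at most $\kappa$ functions in $\omega^\omega$, some $g\in\prod_ih(i)$ is eventually different from each of them.
\end{quote}

We first show that $(*)$ implies $\kappa<\theta_w$. Let $(y_n)\subset E^*$ be normalized and weakly null, and let $D$ be a dense subset of the unit ball with $|D|\le\kappa$. By Lemma~\ref{levels}, the sets $S_x(k)=\{n:|y_n(x)|>2^{-k}\}$, $x\in D$, lie in a compact family $\F_k$. Apply Lemma~\ref{tree} to $\F_0,\F_1,\dots$ in turn. This gives consecutive intervals $J_k$ partitioning $\omega$, maps $\nu_k$ with values in $J_k$, and functions $\varphi^k_s$ on $J_k$.

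For $x\in D$, let $\psi_x\in\omega^\omega$ agree with $\varphi^k_{S_x(k)}$ on each $J_k$. Choose $g\in\prod_ih(i)$ eventually different from every $\psi_x$, and put $n_k=\nu_k(g|_{J_k})$. Then $(n_k)$ is strictly increasing. For each $x\in D$ we have $|y_{n_k}(x)|\le2^{-k}$ for almost all $k$. So $(y_{n_k})$ is strongly normal.

If $\kappa<\covN$, then $(*)$ holds with $h(i)=2^i$. Indeed, by the Borel--Cantelli lemma, each function agrees infinitely often with only a null set of elements of $\prod_ih(i)$. Hence $\covN\le\theta_w$.

Finally, suppose that $\dd<\nonM$ and $\kappa<\nonM$. Take $\dd$ functions $h$ such that the products $\prod_ih(i)$ cover $\omega^\omega$. If $(*)$ failed, we could choose for each of these $h$ a family of size at most $\kappa$ witnessing the failure. The union of these families would have size less than $\nonM$, and every $g\in\omega^\omega$ would agree infinitely often with one of its members. This contradicts Bartoszy\'nski's theorem. Thus $\theta_w=\nonM$, and Theorem~\ref{B} gives $\theta\le\dd<\theta_w$.
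\end{proof}

\end{document}
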